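\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rca}{\mathbf{RCA_0}}
\newcommand{\aca}{\mathbf{ACA_0}}
\newcommand{\atr}{\mathbf{ATR_0}}
\newcommand{\pica}{\mathbf{\Pi^1_1}\text{-}\mathbf{CA_0}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\en}{\operatorname{en}}
\newcommand{\lef}{<^{\operatorname{fin}}}
\newcommand{\kb}{<_{\operatorname{KB}}}
\newcommand{\lft}{\vartriangleleft}
\newcommand{\res}{\mathord{\restriction}}

\title{The Bachmann-Howard Principle via Leftmost Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

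\begin{document}

\begin{abstract}
Freund has shown that $\Pi^1_1$-comprehension, the abstract Bachmann-Howard principle and the computable Bachmann-Howard principle are equivalent over $\rca$. His proof passes through admissible sets and an ordinal analysis of Kripke-Platek set theory. We give a short combinatorial proof of the full theorem, entirely within second-order arithmetic. The new step turns a tree that has a path but no leftmost path into a dilator without a well-founded Bachmann-Howard fixed point.
\end{abstract}

\maketitle

\section{Introduction}

Let us first describe the principles in question. A \emph{prae-dilator} is a functor $X\mapsto T_X$ on linear orders and their embeddings, in which each $\sigma\in T_X$ depends only on a finite set $\supp(\sigma)\subseteq X$, its support. It is a \emph{dilator} if it sends well-orders to well-orders. The notion goes back to Girard~\cite{girard-pi2}, and its precise form in second-order arithmetic is given in Section~\ref{sect:dilators}. For a finite set $a\subseteq X$ we write $a\lef x$ if all elements of $a$ lie below $x\in X$. The following definition is due to Freund~\cite{freund-equivalence}.

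\begin{definition}\label{def:collapse}
A \emph{Bachmann-Howard collapse} for a prae-dilator $T$ is a function $\vartheta:T_X\to X$, for some linear order $X$, such that all $\sigma,\tau\in T_X$ satisfy
\begin{enumerate}[label=(C\arabic*)]
\item if $\sigma<\tau$ and $\supp(\sigma)\lef\vartheta(\tau)$, then $\vartheta(\sigma)<\vartheta(\tau)$,
\item $\supp(\sigma)\lef\vartheta(\sigma)$.
\end{enumerate}
An order $X$ that admits such a function is a \emph{Bachmann-Howard fixed point} of $T$.
\end{definition}

In~\cite{freund-computable} Freund constructs a particular fixed point $\vartheta(T)$, a system of terms that is computable from $T$ (see Definition~\ref{def:terms} below). The main theorem of that paper, which completed the solution of a conjecture of Rathjen and Montalb\'an, reads as follows.

\begin{theorem}[Freund]\label{thm:main}
Over $\rca$, each of the following implies the others:
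\begin{enumerate}[label=(\roman*)]
\item $\Pi^1_1$-comprehension.
\item The abstract Bachmann-Howard principle: every dilator has a well-founded Bachmann-Howard fixed point.
\item The computable Bachmann-Howard principle: $\vartheta(T)$ is well-founded for every dilator $T$.
\end{enumerate}
\end{theorem}

The difficult implication is the one from (ii) to (i). It is first obtained over a set-theoretic version of $\atr$, in~\cite{freund-equivalence}. That proof builds admissible sets, using a functorial constructible hierarchy, search trees in infinitary logic, cut elimination and the collapsing of infinite proofs. In~\cite{freund-computable} the result is moved to second-order arithmetic by Simpson's conservation theorem. The base theory is then lowered in three steps, of which the last relies on a second ordinal analysis, by Rathjen and Valencia Vizca\'ino~\cite{rathjen-model-bi}. Later work on iterated $\Pi^1_1$-comprehension~\cite{freund-rathjen} and on partial impredicativity~\cite{fkm} proceeds by ordinal analysis as well, and we know of no earlier proof of Theorem~\ref{thm:main} that avoids it.

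The purpose of this paper is to prove Theorem~\ref{thm:main} without set theory, models or infinite proofs. Here is the idea for (ii)$\Rightarrow$(i). Given a tree $S$, let $T^S_X$ consist of the finite attempts to follow a path through $S$ while ranking the nodes to its left by elements of $X$. If $X$ is well-founded, an infinite attempt can only follow a leftmost path. So $T^S$ is a dilator when no such path exists. On the other hand, a collapse $\vartheta:T^S_X\to X$ ranks \emph{all} nodes of $S$, by a recursion over the natural numbers: to rank a node, we decorate it with ranks already given to nodes on its left and apply $\vartheta$ to the resulting attempt. Hence $X$ is ill-founded if $S$ has any path at all. It follows that (ii) yields leftmost paths, and these yield $\Pi^1_1$-comprehension. This argument is carried out in Section~\ref{sect:leftmost}. In Section~\ref{sect:terms} we prove (i)$\Rightarrow$(iii)$\Rightarrow$(ii) directly.

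No result of \cite{freund-equivalence,freund-computable} is assumed. We use just two classical facts without proof. For a linear order $Z$, let $2^Z$ be the set of finite strictly decreasing sequences in $Z$, ordered lexicographically, with proper initial segments counted as smaller.
\begin{enumerate}[label=(\Alph*)]
\item Over $\rca$, if $2^Z$ is well-founded for every well-order $Z$, then arithmetical comprehension holds (Girard~\cite[Theorem~5.4.1]{girard87}, see also Hirst~\cite{hirst94}).
\item Over $\aca$, if the set $\{n\,|\,S_n\text{ has a path}\}$ exists for every sequence of trees $S_n\subseteq\mathbb N^{<\omega}$, then $\Pi^1_1$-comprehension holds. This is a consequence of Kleene's normal form theorem, see~\cite[Lemma~VI.1.1]{simpson09}.
\end{enumerate}

Several of our ingredients have a history. Trees of attempted rankings go back to Shoenfield~\cite{shoenfield}, and their Kleene-Brouwer orders are a familiar source of dilators. The alternative that a family of trees either has a useful path or forms a dilator is also the frame of~\cite{freund-equivalence}, where the approach is credited to Rathjen. The equivalence between leftmost paths and $\Pi^1_1$-comprehension is due to Marcone~\cite{marcone}. The hypothesis of Lemma~\ref{lem:closed} resembles the normal form condition for collapsing functions in~\cite{freund-rathjen}. Propositions~\ref{prop:aca} and~\ref{prop:fixed-point} shorten arguments from~\cite{freund-computable}, and Theorem~\ref{thm:wf} is a form of the usual well-ordering proof via the accessible part (cf.~\cite{rathjen-weiermann,freund-rathjen}). What we believe to be new is the use of $T^S$ together with the embedding in Proposition~\ref{prop:embedding}, which takes the place of both ordinal analyses.

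\section{Dilators in Second-Order Arithmetic}\label{sect:dilators}

This section fixes the formal meaning of Theorem~\ref{thm:main}, which is the same as in~\cite{freund-computable}. All orders have subsets of $\mathbb N$ as fields. Finite objects are coded by numbers, in such a way that proper initial segments of a sequence and proper subterms of a term have smaller codes. We identify $n$ with the order $\{0,\dots,n-1\}$. For an order $X$, let $X_\bot$ be the extension by a new least element $\bot$.

An order is well-founded if it has no infinite descending sequence. In $\rca$ it follows that each non-empty subset has a least element, and that each non-increasing sequence is eventually constant, since otherwise a search produces a descending sequence. Products are ordered lexicographically, with priority for the first coordinate. A product of two well-orders is a well-order, as the first coordinate of a descending sequence would be eventually constant.

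If $a$ is a finite subset of an order $X$, then $\en_a:|a|\to X$ is its increasing enumeration. For finite $a\subseteq c\subseteq X$, the embedding $e_a^c:|a|\to|c|$ is determined by $\en_c\circ e_a^c=\en_a$.

\begin{definition}[$\rca$]\label{def:coded}
A \emph{coded prae-dilator} is a functor $T$ from the orders $n\in\mathbb N$ and their embeddings to linear orders, with sets $\supp_n(\sigma)\subseteq n$ for $\sigma\in T_n$, all given by a subset of $\mathbb N$. We require that $\supp_m(T_f(\sigma))$ is the image of $\supp_n(\sigma)$ under $f$, for any embedding $f:n\to m$, and that $\sigma$ lies in the range of $T_{\en_a}$ for $a=\supp_n(\sigma)\subseteq n$. For a linear order $X$ we put
\begin{gather*}
D^T_X=\{\langle a,\sigma\rangle\,|\,a\subseteq X\text{ finite},\ \sigma\in T_{|a|},\ \supp_{|a|}(\sigma)=|a|\},\qquad\supp(\langle a,\sigma\rangle)=a,\\
\langle a,\sigma\rangle<\langle b,\tau\rangle\quad\Leftrightarrow\quad T_{e_a^c}(\sigma)<T_{e_b^c}(\tau)\text{ in }T_{|c|},\text{ where }c=a\cup b.
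\end{gather*}
We call $T$ a \emph{coded dilator} if $D^T_X$ is well-founded whenever $X$ is.
\end{definition}

\begin{lemma}[$\rca$]
Each $D^T_X$ is a linear order.
\end{lemma}
\begin{proof}
By functoriality, the comparison is unchanged if $a\cup b$ is replaced by any finite $c\supseteq a\cup b$. Any three elements can thus be compared in a single order $T_{|c|}$, which gives irreflexivity and transitivity. If $\langle a,\sigma\rangle$ and $\langle b,\tau\rangle$ are related in neither direction, then $T_{e_a^c}(\sigma)=T_{e_b^c}(\tau)$. Taking supports, we see that $e_a^c$ and $e_b^c$ have the same range. So $a=b$, and $\sigma=\tau$ follows since $T_{e_a^c}$ is injective.
\end{proof}

In Theorem~\ref{thm:main}, dilators are understood to be coded, and a collapse is a function $D^T_X\to X$ with (C1) and (C2). For our two applications of (ii) the coding can be ignored, for the following reason.

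\begin{remark}[$\rca$]\label{rmk:concrete}
In both applications we describe an order $T_X$ that is uniformly computable from $X$. Its elements are finite expressions in which elements of $X$ occur, and $\supp(\sigma)$ is the set of those that occur in $\sigma$. For an embedding $f:X\to Y$, the map $T_f$ replaces each $x$ by $f(x)$. Membership in $T_X$ and the order of $T_X$ refer to the elements of $X$ only through comparisons between them, so that this replacement preserves and reflects both.

In this situation the orders $T_n$ form a coded prae-dilator, and $\langle a,\sigma\rangle\mapsto T_{\en_a}(\sigma)$ is an isomorphism $D^T_X\cong T_X$ that respects supports. Indeed, the inverse records the support of an expression and replaces each of its elements by its position in the support. The order is preserved because $T_{\en_a}=T_{\en_c}\circ T_{e_a^c}$ holds for $a\subseteq c$. We may therefore work with $T_X$ in place of $D^T_X$.
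\end{remark}

\section{From the Bachmann-Howard Principle to Leftmost Paths}\label{sect:leftmost}

In this section we derive $\Pi^1_1$-comprehension from the abstract Bachmann-Howard principle. All that we need to know about a collapse is contained in the next lemma.

\begin{lemma}[$\rca$]\label{lem:closed}
Let $\vartheta:T_X\to X$ be a Bachmann-Howard collapse. Assume that $C\subseteq T_X$ is finite and \emph{closed}, in the sense that
\begin{equation*}
\supp(\sigma)\subseteq\{\vartheta(\rho)\,|\,\rho\in C\text{ and }\rho<\sigma\}\quad\text{for all }\sigma\in C.
\end{equation*}
Then $\vartheta$ is strictly increasing on $C$.
\end{lemma}
\begin{proof}
Fix $\tau\in C$. We show $\vartheta(\sigma)<\vartheta(\tau)$ for all $\sigma<\tau$ in $C$, by induction along the finite order $C$. Closure and the induction hypothesis give $\supp(\sigma)\lef\vartheta(\tau)$, so that (C1) applies.
\end{proof}

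A first application provides the arithmetical comprehension that is needed for work with Kleene-Brouwer orders.

\begin{proposition}[$\rca$]\label{prop:aca}
The abstract Bachmann-Howard principle implies arithmetical comprehension.
\end{proposition}
\begin{proof}
Let $Z$ be a well-order. Then $T_X=(Z\times X)_\bot$ is a dilator, with $\supp(\bot)=\emptyset$ and $\supp(z,x)=\{x\}$. Take a collapse $\vartheta:T_X\to X$ into a well-order. For $u\in 2^Z$ define $\sigma_u\in T_X$ recursively by
\begin{equation*}
\sigma_{\langle\rangle}=\bot,\qquad\sigma_{\langle z\rangle^\frown u}=(z,\vartheta(\sigma_u)).
\end{equation*}
For $\langle z\rangle^\frown u\in 2^Z$ we have $\sigma_u<\sigma_{\langle z\rangle^\frown u}$, as $u$ is empty or begins below $z$. So for any $u,v\in 2^Z$, the elements $\sigma_w$ with $w$ a final segment of $u$ or $v$ form a closed set. By Lemma~\ref{lem:closed}, the inequality $\sigma_u<\sigma_v$ thus implies $\vartheta(\sigma_u)<\vartheta(\sigma_v)$.

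Next, $u<v$ implies $\sigma_u<\sigma_v$, by induction on the length of $u$. This is clear if $u$ is empty or the first entries differ. Otherwise we have $u=\langle z\rangle^\frown u'$ and $v=\langle z\rangle^\frown v'$ with $u'<v'$. The induction hypothesis and the previous paragraph give $\vartheta(\sigma_{u'})<\vartheta(\sigma_{v'})$, as needed. Hence $u\mapsto\vartheta(\sigma_u)$ embeds $2^Z$ into the well-order~$X$, and we conclude by~(A).
\end{proof}

A \emph{tree} over a linear order $A$ is a set of finite sequences in $A$ that is closed under initial segments. A \emph{path} is an infinite sequence $g$ whose initial segments $g\res n$ all lie in the tree. For finite or infinite sequences we write $s\lft t$, and say that $s$ is to the left of $t$, if there is a position $d$ in both domains with $s\res d=t\res d$ and $s(d)<t(d)$. A path is \emph{leftmost} if no path lies to its left. The Kleene-Brouwer order is the linear order on finite sequences given by
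\begin{equation*}
s\kb t\quad\Leftrightarrow\quad s\lft t\text{ or $s$ properly extends $t$}.
\end{equation*}
We include the standard proof of its main property (cf.~\cite[Lemma~V.1.3]{simpson09}).

\begin{lemma}[$\aca$]\label{lem:kb}
A tree over a well-order has a path if it contains a $\kb$-descending sequence $\sigma_0,\sigma_1,\dots$.
\end{lemma}
\begin{proof}
Call $\rho$ stable if almost all $\sigma_m$ extend $\rho$. The empty sequence is stable. If $\rho$ is stable and has length $n$, then the entries $\sigma_m(n)$ are eventually defined and non-increasing, hence eventually constant. So $\rho$ has a unique stable extension of length $n+1$. The stable sequences form a set by arithmetical comprehension, and their union is a path.
\end{proof}

We come to the central construction. Fix an infinite tree $S$ over $\mathbb N$, and list its nodes as $t_0,t_1,\dots$ in increasing order of codes. Since each node comes after its proper initial segments, the lengths satisfy $|t_i|\leq i$.

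\begin{definition}[$\rca$]\label{def:TS}
For a linear order $X$, let $T^S_X$ consist of the sequences
\begin{equation*}
\sigma=\langle(k_0,x_0),\dots,(k_{n-1},x_{n-1})\rangle
\end{equation*}
in $\mathbb N\times X_\bot$ such that $s=\langle k_0,\dots,k_{n-1}\rangle$ lies in $S$ and all $i,j<n$ satisfy
\begin{equation}\label{eq:rank}
t_j\lft s\text{ and $t_i$ properly extends $t_j$}\quad\Rightarrow\quad x_i<x_j.
\end{equation}
We order $T^S_X$ by $\kb$ and put $\supp(\sigma)=\{x_0,\dots,x_{n-1}\}\setminus\{\bot\}$. An embedding acts on the entries $x_i$, fixing $\bot$.
\end{definition}

One should read $x_i$ as a rank for the node $t_i$. Note that $T^S_X$ is a tree over $\mathbb N\times X_\bot$, and that $T^S$ is a prae-dilator by Remark~\ref{rmk:concrete}.

\begin{proposition}[$\aca$]\label{prop:dilator}
If $S$ has no leftmost path, then $T^S$ is a dilator.
\end{proposition}
\begin{proof}
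Assume that $T^S_X$ is ill-founded for a well-order $X$. By Lemma~\ref{lem:kb} the tree $T^S_X$ has a path $(k_0,x_0),(k_1,x_1),\dots$. Then $g=(k_0,k_1,\dots)$ is a path of $S$. It is not leftmost, so there is a path $h\lft g$. Define $i(l)$ by $t_{i(l)}=h\res l$. For all large $l$ we have $t_{i(l)}\lft g$, and then \eqref{eq:rank} yields $x_{i(l+1)}<x_{i(l)}$, when applied to a long enough initial segment of our path in $T^S_X$. This contradicts the well-foundedness of $X_\bot$.
\end{proof}

The next result is the heart of the proof. It makes no assumption on the paths of~$S$.

\begin{proposition}[$\rca$]\label{prop:embedding}
The order $(S,\kb)$ embeds into every Bachmann-Howard fixed point of $T^S$.
\end{proposition}
\begin{proof}
Let $\vartheta:T^S_X\to X$ be a collapse. By recursion on $m$ we define a sequence $\sigma_m$ of length $|t_m|$ and an element $r_m\in X$. For $i<|t_m|$ put
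\begin{equation*}
\sigma_m(i)=\begin{cases}
(t_m(i),r_i) & \text{if }t_i\lft t_m,\\
(t_m(i),\bot) & \text{otherwise}.
\end{cases}
\end{equation*}
Here $r_i$ is already defined, since $i<|t_m|\leq m$. Now put $r_m=\vartheta(\sigma_m)$ if $\sigma_m\in T^S_X$. Otherwise put $r_m=\vartheta(\langle\rangle)$. We will see that this second case does not occur.

Because of $|t_i|\leq i$, the truth of $t_i\lft t_m$ depends on $t_m\res i$ only. Hence $\sigma_l$ and $\sigma_m$ agree on any initial segment on which $t_l$ and $t_m$ agree. So if $t_l$ properly extends $t_m$, then $\sigma_l$ properly extends $\sigma_m$. If $t_l\lft t_m$, then $\sigma_l\lft\sigma_m$, since the first coordinate has priority in $\mathbb N\times X_\bot$. Together we get
\begin{equation}\label{eq:monotone}
t_l\kb t_m\quad\Rightarrow\quad\sigma_l\kb\sigma_m.
\end{equation}

We now show $\sigma_m\in T^S_X$ by induction on $m$. Assume that $C=\{\sigma_l\,|\,l<m\}$ is contained in $T^S_X$. Any element in the support of $\sigma_l\in C$ has the form $r_i=\vartheta(\sigma_i)$ with $i<l$ and $t_i\lft t_l$, which entails $\sigma_i\kb\sigma_l$ by~\eqref{eq:monotone}. Thus $C$ is closed. From \eqref{eq:monotone} and Lemma~\ref{lem:closed} we obtain
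\begin{equation}\label{eq:embedding}
t_i\kb t_j\quad\Rightarrow\quad r_i<r_j\qquad\text{for all }i,j<m.
\end{equation}
To check \eqref{eq:rank} for $\sigma_m$, consider $i,j<|t_m|\leq m$ such that $t_j\lft t_m$ and $t_i$ properly extends $t_j$. Then we also have $t_i\lft t_m$. So the second coordinates of $\sigma_m(i)$ and $\sigma_m(j)$ are $r_i$ and $r_j$, and $r_i<r_j$ holds by~\eqref{eq:embedding}. This completes the induction.

It follows that \eqref{eq:embedding} holds for every $m$, which means that $t_i\mapsto r_i$ is an embedding.
\end{proof}

The two propositions combine to give leftmost paths, from which a known coding argument (cf.~\cite{marcone}) leads to our goal.

\begin{theorem}[$\rca$]\label{thm:reversal}
The abstract Bachmann-Howard principle implies $\Pi^1_1$-com\-pre\-hen\-sion.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:aca} we may argue in $\aca$. We first show that any tree $S$ over $\mathbb N$ with a path has a leftmost path. If not, $T^S$ is a dilator by Proposition~\ref{prop:dilator}. It thus has a well-founded Bachmann-Howard fixed point, into which $(S,\kb)$ embeds by Proposition~\ref{prop:embedding}. But the initial segments of a path of $S$ descend in $\kb$, which is a contradiction.

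In view of (B), consider a sequence of trees $S_n$ over $\mathbb N$. Let $p$ be Cantor's pairing function, which increases in each argument. The $n$-th column of a finite or infinite sequence $s$ is the sequence $s(p(n,0)),s(p(n,1)),\dots$, as far as it is defined. Let $S$ be the tree of finite sequences $s$ such that, for every $n$, if the $n$-th column of $s$ has the form $\langle0\rangle^\frown u$, then $u\in S_n$. The constant sequence with value $1$ is a path, so $S$ has a leftmost path $g$. We claim
\begin{equation*}
S_n\text{ has a path}\quad\Leftrightarrow\quad g(p(n,0))=0.
\end{equation*}
If the right side holds, the rest of the $n$-th column of $g$ is a path of $S_n$. If $S_n$ has a path $h$ while $g(p(n,0))>0$, we can replace the $n$-th column of $g$ by $\langle0\rangle^\frown h$. This gives a path of $S$ to the left of $g$, which is impossible. So the set required by (B) is computable from $g$.
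\end{proof}

\section{The Computable Fixed Point and its Well-Foundedness}\label{sect:terms}

It remains to show that $\vartheta(T)$ is a Bachmann-Howard fixed point, and that $\Pi^1_1$-comprehension makes it well-founded when $T$ is a dilator. The following is the notation system from~\cite[Section~4]{freund-computable}. We have only introduced the names $s^*$ and $\prec$ for two of its components.

\begin{definition}[$\rca$]\label{def:terms}
Let $T$ be a coded prae-dilator. A set $\vartheta(T)$ of terms and a relation $<$ on it are generated simultaneously. Given $n\geq0$ terms $s_0<\dots<s_{n-1}$ and $\sigma\in T_n$ with $\supp_n(\sigma)=n$, we form the term
\begin{equation*}
s=\vartheta_\sigma^{s_0,\dots,s_{n-1}}.
\end{equation*}
Put $s^*=s_{n-1}$ if $n>0$ and $s^*=\bot$ if $n=0$. Here $\bot$ is not a term, lies below all terms and has nothing below it. For a second term $t=\vartheta_\tau^{t_0,\dots,t_{m-1}}$, let $k$ be the size of $\{s_0,\dots,s_{n-1},t_0,\dots,t_{m-1}\}$. We write $s\prec t$ if $T_f(\sigma)<T_g(\tau)$ holds for some embeddings $f:n\to k$ and $g:m\to k$ such that
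\begin{equation}\label{eq:pattern}
f(i)<g(j)\Leftrightarrow s_i<t_j\qquad\text{and}\qquad g(j)<f(i)\Leftrightarrow t_j<s_i
\end{equation}
for all $i<n$ and $j<m$. With $\leq$ for `smaller or identical', the order is given by
\begin{equation}\label{eq:order}
s<t\quad\Leftrightarrow\quad s\leq t^*\ \text{ or }\ (s\prec t\text{ and }s^*<t).
\end{equation}
\end{definition}

These clauses decide $s<t$ by recursion on the sum of the codes, even for expressions whose upper indices need not increase. Afterwards one can decide which expressions are terms. So $\vartheta(T)$, $<$ and $\prec$ exist in $\rca$. We call $s_0,\dots,s_{n-1}$ the immediate subterms of $s$. For $Y\subseteq\vartheta(T)$, let $Y^+$ be the set of terms whose immediate subterms all lie in $Y$.

\begin{lemma}[$\rca$]\label{lem:iso}
If $<$ is a linear order on $Y\subseteq\vartheta(T)$, then
\begin{equation*}
\langle\{s_0<\dots<s_{n-1}\},\sigma\rangle\mapsto\vartheta_\sigma^{s_0,\dots,s_{n-1}}
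\end{equation*}
is an isomorphism from $D^T_Y$ onto $(Y^+,\prec)$.
\end{lemma}
\begin{proof}
The map is bijective by the rule for forming terms. Let $a$ and $b$ be the sets of immediate subterms of $s,t\in Y^+$, and put $c=a\cup b$. Condition~\eqref{eq:pattern} says that $s_i\mapsto f(i)$ and $t_j\mapsto g(j)$ combine into an embedding of $c$ into $k=|c|$. This is the case precisely for $f=e_a^c$ and $g=e_b^c$. Hence $s\prec t$ is the comparison from Definition~\ref{def:coded}.
\end{proof}

From now on, we need no more than this lemma and the equivalence~\eqref{eq:order}.

\begin{proposition}[$\rca$]\label{prop:fixed-point}
For any coded prae-dilator $T$, the relation $<$ is a linear order on $\vartheta(T)$, each term lies above its proper subterms, and $\vartheta(T)$ is a Bachmann-Howard fixed point of $T$.
\end{proposition}
\begin{proof}
Let $\bot$ have height $0$, and let the height of a term be the least positive number above the heights of its immediate subterms. Write $Y_l$ for the set of terms of height at most $l$, so that $Y_0=\emptyset$ and $Y_{l+1}=Y_l^+$. We show that $<$ is linear on~$Y_l$, by $\Pi^0_1$-induction on $l$. In the step, Lemma~\ref{lem:iso} tells us that $\prec$ is linear on $Y_{l+1}$. We verify the following properties of $<$ on $Y_{l+1}\cup\{\bot\}$ in turn, each by a side induction (again $\Pi^0_1$) on the sum of the heights. Instances that involve $\bot$ are trivial.

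\emph{Transitivity.} Assume $r<s<t$. If $s\leq t^*$, we inductively get $r<t^*$ and hence $r<t$. Otherwise we have $s\prec t$ and $s^*<t$. If $r\leq s^*$, we inductively get $r<t$. If not, we have $r\prec s$ and $r^*<s$. This yields $r\prec t$ and inductively $r^*<t$, so that $r<t$ holds again.

\emph{Comparability.} For $s\neq t$ we may assume $s\prec t$. Inductively we have $s^*<t$ or $t\leq s^*$. The first alternative gives $s<t$, the second gives $t<s$.

\emph{Irreflexivity.} Note that $s^*<s$ always holds, by~\eqref{eq:order} or the convention on $\bot$. Since $s\prec s$ fails, $s<s$ would entail $s\leq s^*$. Transitivity would then give $s^*<s^*$, against the side induction hypothesis.

Thus $\vartheta(T)$ is a linear order. As $s^*$ is the largest immediate subterm of $s$, if there is any, $s^*<s$ shows that $s$ lies above its proper subterms. Lemma~\ref{lem:iso} with $Y=Y^+=\vartheta(T)$ provides a map $\vartheta:D^T_{\vartheta(T)}\to\vartheta(T)$, under which supports correspond to sets of immediate subterms. So we have just verified (C2). Condition (C1) says that $s\prec t$ and $s^*<t$ imply $s<t$, which is part of~\eqref{eq:order}.
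\end{proof}

A single instance of $\Pi^1_1$-comprehension now gives well-foundedness.

\begin{theorem}[$\pica$]\label{thm:wf}
If $T$ is a coded dilator, then $\vartheta(T)$ is well-founded.
\end{theorem}
\begin{proof}
Form the set $W$ of terms at which no infinite $<$-descending sequence begins. It is downward closed and well-ordered by $<$. As $T$ is a dilator, Lemma~\ref{lem:iso} shows that $(W^+,\prec)$ is a well-order. For each term $s\notin W$ there is an $s'\leq s$ in $W^+\setminus W$: among the subterms of $s$ outside $W$ (including $s$ itself), take one of least height.

Assume $W\neq\vartheta(T)$. Then $W^+\setminus W$ is non-empty and has a $\prec$-least element $t$. Because of $t\notin W$ there is a term $s<t$ outside $W$, and by the previous paragraph we may take $s\in W^+\setminus W$. We cannot have $s\leq t^*$, since $t^*\in W\cup\{\bot\}$ and $W$ is downward closed. So \eqref{eq:order} yields $s\prec t$, against the choice of $t$.
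\end{proof}

This closes the circle of implications.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:wf} gives (i)$\Rightarrow$(iii), Proposition~\ref{prop:fixed-point} gives (iii)$\Rightarrow$(ii), and Theorem~\ref{thm:reversal} gives (ii)$\Rightarrow$(i).
\end{proof}

We end with a comment on computability. The last paragraph of~\cite{freund-computable} asks for a computable prae-dilator $T$ such that $\vartheta(T)$ has a computable descending sequence, while every witness that $T$ is no dilator computes the hyperjump. Our construction achieves this up to one Turing jump. Let the $S_n$ enumerate the primitive recursive trees, and form $S$ as in the proof of Theorem~\ref{thm:reversal}. The constant path of $S$ and the embedding from Proposition~\ref{prop:embedding} give a computable descending sequence in $\vartheta(T^S)$. Given any descending sequence in $T^S_X$ for a well-order $X$, the first coordinates converge pointwise to the leftmost path of $S$, by the proofs of Lemma~\ref{lem:kb} and Proposition~\ref{prop:dilator}. So the Turing jump of the sequence computes Kleene's $\mathcal O$. We make no claim about the question without this jump.

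\end{document}
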